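\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\thethm.\arabic*), itemsep=.5ex}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\HH}{\mathrm H}
\newcommand{\sEnd}{\mathscr E\!nd}
\newcommand{\sExt}{\mathscr E\!xt}
\newcommand{\ctr}{\mathbin{\lrcorner}}
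\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}

\title[A rigid uniruled K\"ahler space]{A rigid example for the Kodaira problem for uniruled K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graf and Schwald found uniruled K\"ahler spaces that have neither a bimeromorphic contraction nor an algebraic approximation, although they are Mori fibre spaces over an approximable base.
We give a short proof of their theorem, independent of Voisin's results on homotopy types.
Our example is a projective bundle over a four-dimensional torus, divided by a group of order three.
A computation with a $4 \times 4$ matrix shows that it is rigid.
The construction works in every dimension $n \ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

The most familiar non-projective compact K\"ahler manifolds, tori and K3 surfaces, are limits of projective ones.
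A deformation exhibiting a space as such a limit is called an \emph{algebraic approximation}.

\begin{ques}[Kodaira problem]
Which compact K\"ahler spaces have an algebraic approximation?
\end{ques}

Smooth surfaces have one by Kodaira~\cite{Kod63}, and smooth threefolds by Lin~\cite{Lin17}.
Voisin showed that this fails from dimension four on~\cite{Voi04}.
She also found uniruled manifolds, of even dimension at least ten, none of whose smooth bimeromorphic models is approximable~\cite{Voi06}.

One may still hope to approximate the end products of the Minimal Model Program (MMP).
For minimal models this is Peternell's conjecture, a proof of which is given in a recent preprint of Hacon and Wang~\cite{HW26}.
For Mori fibre spaces it is false.
This was shown by Graf and Schwald~\cite[Thm.~1.2]{GS20}, who obtained the following theorem for even $n \ge 10$, without the assertion of rigidity.

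\begin{thm}[A non-approximable Mori fibre space] \label{main}
In each dimension $n \ge 6$ there is a uniruled compact K\"ahler space $X$ such that:
\begin{enumerate}
\item \label{main.sg} The singularities of $X$ are terminal quotient singularities, and $\pi_1(X) = 1$.
\item \label{main.cont} Every bimeromorphic morphism from $X$ to a normal complex space is an isomorphism.
Consequently, each run of the $K_X$-MMP ends at its first step, with a Mori fibration.
\item \label{main.mori} $X$ carries a Mori fibration $X \to Y$ whose base has an algebraic approximation.
\item \label{main.approx} $X$ is rigid and not projective. Hence it has no algebraic approximation.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof.
Graf and Schwald use the space constructed in~\cite{Voi06}.
By resolving its deformations functorially, they reduce non-approximability to the main theorem of that paper, which rests on a study of the cohomology algebras of all smooth bimeromorphic models.
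To approximate the base, they construct Poincar\'e bundles in families.

All three steps can be avoided by changing the example.
We take a four-dimensional torus $A$ without curves, an action of $G = \Z/3\Z$ on it, and two $G$-linearized line bundles $\sL_1$, $\sL_x$, and put
\[ X = \bP \big( \sO_A^{\oplus (n-5)} \oplus \sL_1 \oplus \sL_x \big) \big/ G \ \longrightarrow \ Y = A/G. \]
A first order deformation of $X$ is determined by the induced deformation of $A$, which is a $4 \times 4$ matrix.
The bundle $\sL_1$ forces this matrix to be symmetric, $\sL_x$ then forces it to be diagonal, and $G$ forces the diagonal to vanish.
The base $Y$ does not involve the line bundles, and it is approximated by perturbing the periods of $A$.

\subsection*{Earlier work}

The plan of making a torus rigid by means of line bundles, and of recording these in projective bundles, is due to Demailly, Eckl and Peternell~\cite{DEP05}.
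In the case they analysed, three line bundles on a three-dimensional torus, the rigid examples turned out to be projective.
From Voisin~\cite{Voi04, Voi06} we take the use of a polynomial with large Galois group, and the idea of combining a finite quotient with two line bundles that differ by an endomorphism.
Related constructions, again with two Poincar\'e bundles, appear in~\cite{Voi21} and~\cite[\S6]{HW26}.
From~\cite{GS20} we take the use of the Reid--Tai criterion and of Schlessinger's theorem, and the strategy for~\ref{main.cont}: a contracted curve has to lie in a fibre over the torus.
What is new here is the choice of $(A, G, \sL_1, \sL_x)$, for which a direct tangent space computation suffices.

\subsection*{Open questions}

We do not treat dimensions four and five.
Also, unlike~\cite{Voi06}, our argument concerns $X$ only.
We leave open whether some other bimeromorphic model of $X$ is approximable.

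\section{Basic facts and definitions} \label{sec basic}

\subsection*{Complex tori}

Let $A = V/\Lambda$ be a complex torus.
Then $\HH^k(A, \sO_A)$ is the space of constant $(0,k)$-forms, and the tangent sheaf $\sT_A$ is trivial.
A constant real $(1,1)$-form with integral values on $\Lambda$ is the first Chern class of a line bundle.
If the Hermitian form of $c_1(\sL)$ is non-degenerate with $s$ negative eigenvalues, then $\HH^k(A, \sL) = 0$ for $k \ne s$.
See~\cite[\S\S1.4, 2.2, 3.4]{BL04}.

\subsection*{Quotients}

The quotient of a compact K\"ahler manifold by a finite group is a normal K\"ahler space~\cite[Ch.~IV, Cor.~1.2]{Var89}.
We use two further classical results.

\begin{thm}[Reid--Tai criterion, {\cite[Thm.~3.21]{Kol13}}] \label{reid tai}
Let $G \subset \mathrm{GL}_n(\C)$ be finite.
Suppose that for each $\gamma \in G \setminus \{1\}$, the eigenvalues $e^{2\pi i r_j}$ of $\gamma$, where $0 \le r_j < 1$, satisfy $\sum_j r_j > 1$.
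Then $\C^n/G$ is terminal.
\end{thm}

\begin{thm}[Fundamental groups of quotients, \cite{Arm68}] \label{armstrong}
Let a group $\Gamma$ act properly discontinuously on a simply connected manifold $W$.
If $\Gamma$ is generated by elements having a fixed point, then $W/\Gamma$ is simply connected.
\end{thm}

\subsection*{Contractions}

A \emph{Mori fibration} is a surjective morphism $X \to Y$ of normal compact K\"ahler spaces with connected fibres, such that $\dim Y < \dim X$, the class $-K_X$ is relatively ample and the relative Picard number is one.

\begin{thm}[Chow lemma, {\cite[Cor.~2]{Hir75}}] \label{chow}
For every bimeromorphic morphism $X \to X'$ of normal compact complex spaces, there is a proper bimeromorphic morphism $X'' \to X$ such that the composition $X'' \to X'$ is projective.
\end{thm}

\subsection*{Deformation theory}

A \emph{deformation} of a compact complex space $X$ is a proper flat morphism to a germ $(S, 0)$ whose fibre over $0$ is identified with $X$.
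It is an \emph{algebraic approximation} if every neighbourhood of $0$ contains a point with projective fibre.
We call $X$ \emph{rigid} if all its deformations are trivial near $0$.
The next criterion is well known, cf.~\cite[\S2]{BG21}.

\begin{lem}[Rigid quotients] \label{criterion}
Let a group $G$ of prime order act on a compact complex manifold $Z$, with fixed locus of codimension at least three.
If $\HH^1(Z, \sT_Z)^G = 0$, then $X = Z/G$ is rigid.
\end{lem}

\begin{proof}
Let $q \colon Z \to X$ be the quotient map.
The reflexive sheaves $\sT_X$ and $(q_* \sT_Z)^G$ agree away from the image of the fixed locus, hence everywhere.
So $\HH^1(X, \sT_X) = 0$.
Near a singular point, $X$ is the product of a manifold and an isolated quotient singularity of dimension at least three.
For such an isolated singularity the sheaf $\sExt^1(\Omega^1, \sO)$ vanishes, by Schlessinger's theorem~\cite{Sch71}.
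Thus it vanishes on $X$, and the local-to-global sequence gives $\Ext^1(\Omega^1_X, \sO_X) = 0$.
This group is the tangent space to the base of the semiuniversal deformation of $X$, which exists by~\cite{Gra74}.
That base is therefore a reduced point, and every deformation of $X$ is pulled back from it.
\end{proof}

\section{The example: construction and properties}

Throughout, $\zeta = e^{2\pi i/3}$ and $\sqrt{-3} = \zeta - \bar\zeta$.

\subsection{A torus without curves}

The polynomial $f = x^4 + x + 1$ is irreducible modulo~$2$ and positive on $\R$.
So it has four distinct roots $\alpha_1$, $\alpha_2 = \bar\alpha_1$, $\alpha_3$, $\alpha_4 = \bar\alpha_3$.

\begin{lem}[Galois group] \label{galois}
The Galois group of $f$ over $\Q(\zeta)$ acts transitively on the ordered pairs of distinct roots.
\end{lem}

\begin{proof}
Modulo $3$, the irreducible factors of $f$ are $x - 1$ and $x^3 + x^2 + x + 2$.
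So the Galois group over $\Q$ is transitive and contains a $3$-cycle.
Its order is then divisible by $12$, and it contains the alternating group $\mathfrak A_4$.
The Galois group over $\Q(\zeta)$ has index at most two in it, so it still contains all $3$-cycles.
These generate $\mathfrak A_4$, which is doubly transitive.
\end{proof}

Let $V$ be the real vector space of polynomials $u = u_0 + u_1 x + u_2 x^2 + u_3 x^3$ with complex coefficients, and $\Lambda \subset V$ the lattice of those with coefficients in $\Z[\zeta]$.
Write $\bar u = \sum \bar u_k x^k$.
We define $\R$-linear functions $z_j, w_j \colon V \to \C$ by
\begin{equation} \label{coordinates}
\begin{aligned}
(z_1, z_2, z_3, z_4) & = \big( u(\alpha_1), \, u(\alpha_2), \, \bar u(\alpha_3), \, \bar u(\alpha_4) \big), \\
(w_1, w_2, w_3, w_4) & = \big( \bar u(\alpha_1), \, \bar u(\alpha_2), \, -u(\alpha_3), \, -u(\alpha_4) \big) = (\bar z_2, \bar z_1, -\bar z_4, -\bar z_3).
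\end{aligned}
\end{equation}
The map $z \colon V \to \C^4$ is bijective, since a polynomial in its kernel has four roots.
We give $V$ the complex structure for which the $z_j$ are holomorphic coordinates, and set
\[ A = V / \Lambda. \]
The $dw_j$ form a basis of the constant $(0,1)$-forms on $A$.
The map $g \colon u \mapsto \zeta u$ preserves $\Lambda$.
It acts by $\diag(\zeta, \zeta, \bar\zeta, \bar\zeta)$ on the $z_j$, and by the inverse matrix on the $w_j$.
It therefore generates a group $G \cong \Z/3\Z$ of holomorphic automorphisms of $A$.

\begin{lem}[Absence of curves] \label{no curves}
The torus $A$ contains no compact curve.
\end{lem}

\begin{proof}
Suppose that $C \subset A$ is one.
The forms $du_k$ and $d\bar u_l$ have periods in $\Z[\zeta]$, so the polynomial
\[ \Psi(s, t) = \sum_{k, l = 0}^3 s^k t^l \int_C du_k \wedge d\bar u_l \]
has coefficients in $\Z[\zeta]$.
We have $\Psi(\alpha_1, \alpha_3) = \int_C dz_1 \wedge dz_3 = 0$, the integrand being of type $(2,0)$.
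By Lemma~\ref{galois}, $\Psi$ vanishes at every pair of distinct roots, in particular at the four pairs $(\alpha_j, \bar\alpha_j)$.
Up to sign and order, these four values are the integrals $\int_C dz_j \wedge d\bar z_j$.
So $C$ has volume zero, which is absurd.
\end{proof}

\subsection{The construction}

For $h \in \Z[x]$, consider the $G$-invariant $(1,1)$-form
\[ \eta_h = \frac 1{\sqrt{-3}} \sum_{j=1}^4 h(\alpha_j) \, dz_j \wedge dw_j. \]

\begin{lem}[Line bundles on $A$] \label{bundles}
Let $h \in \Z[x]$ be non-zero of degree at most one.
\begin{enumerate}
\item \label{bundles.ex} There is a $G$-linearized line bundle $\sL_h$ with $c_1(\sL_h) = 3\eta_h$.
\item \label{bundles.van} Every line bundle $\sL$ with $c_1(\sL) = 3\eta_h$ satisfies $\HH^1(A, \sL) = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u, v \in \Lambda$ put $\sigma = \sum_j (h u \bar v)(\alpha_j)$.
The power sums of the $\alpha_j$ are integers, so $\sigma \in \Z[\zeta]$ and $\bar\sigma = \sum_j (h \bar u v)(\alpha_j)$.
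By~\eqref{coordinates},
\[ \eta_h(u, v) = (\sigma - \bar\sigma)/\sqrt{-3} \in \Z. \]
Hence $\eta_h = c_1(\sN)$ for some line bundle $\sN$.
Take $\sL_h = \sN \otimes g^* \sN \otimes (g^2)^* \sN$, linearized by cyclic permutation of the factors.

In the coordinates $z_j$, the Hermitian matrix of $\eta_h$ is a non-zero real multiple of
\[ \begin{pmatrix} 0 & h(\alpha_1) \\ h(\alpha_2) & 0 \end{pmatrix} \oplus \begin{pmatrix} 0 & -h(\alpha_3) \\ -h(\alpha_4) & 0 \end{pmatrix}. \]
Both blocks have negative determinant.
The signature is thus $(2,2)$, and $\sL$ has cohomology in degree two only.
\end{proof}

\begin{cons}[The space $X$] \label{construction}
Fix $n \ge 6$.
Using the polynomials $h = 1$ and $h = x$, and the standard action of $G$ on each copy of $\sO_A$, form the $G$-linearized bundle
\[ \sE = \sO_A^{\oplus (n-5)} \oplus \sL_1 \oplus \sL_x. \]
Let $\pi \colon Z = \bP(\sE) \to A$ be the $\bP^{n-4}$-bundle of lines in $\sE$, and put
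\[ X = Z/G, \qquad Y = A/G. \]
We write $q \colon Z \to X$ for the quotient map and $p \colon X \to Y$ for the map induced by $\pi$.
\end{cons}

\subsection{The singularities and the topology of $X$}

\begin{lem}[Singularities of $X$] \label{sing}
The fixed locus of $G$ in $Z$ has codimension at least four, and $X$ is terminal.
\end{lem}

\begin{proof}
At a fixed point, the tangent space of $Z$ surjects equivariantly onto that of $A$.
So both $g$ and $g^2$ have $\zeta, \zeta, \bar\zeta, \bar\zeta$ among their eigenvalues.
This gives the first claim, and Theorem~\ref{reid tai} applies because $\frac13 + \frac13 + \frac23 + \frac23 > 1$.
\end{proof}

\begin{lem}[Fundamental group of $X$] \label{pi1}
We have $\pi_1(X) = 1$.
\end{lem}

\begin{proof}
The manifold $W = Z \times_A V$ is a $\bP^{n-4}$-bundle over $V$, hence simply connected.
The group $\Gamma = \Lambda \rtimes G$ acts properly discontinuously on $W$, with quotient $X$.
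An element of $\Gamma \setminus \Lambda$ acts on $V$ as $u \mapsto \zeta^{\pm 1} u + \lambda$, so it fixes a point of $V$.
On the fibre over that point it acts by a projective transformation, which again has a fixed point.
Since $\Gamma \setminus \Lambda$ generates $\Gamma$, Theorem~\ref{armstrong} applies.
\end{proof}

\section{$X$ has no algebraic approximation}

\begin{thm} \label{rigid}
The space $X$ is rigid and not projective.
\end{thm}

The heart of the matter is the following computation.
We denote by $\xi \ctr \eta \in \HH^2(A, \sO_A)$ the contraction of $\xi \in \HH^1(A, \sT_A)$ with a $(1,1)$-class $\eta$.

\begin{lem}[First order deformations of $A$] \label{matrix}
If $\xi \in \HH^1(A, \sT_A)$ is $G$-invariant and $\xi \ctr \eta_1 = \xi \ctr \eta_x = 0$, then $\xi = 0$.
\end{lem}

\begin{proof}
Write $\xi = \sum_{j,k} \xi_{jk} \, dw_k \otimes \partial/\partial z_j$ with $\xi_{jk} \in \C$.
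Up to a non-zero constant, $\xi \ctr \eta_h$ equals $\sum_{j,k} h(\alpha_j) \, \xi_{jk} \, dw_k \wedge dw_j$.
Its vanishing for $h = 1$ and $h = x$ means that
\[ \xi_{jk} = \xi_{kj} \qquad \text{and} \qquad \alpha_j \xi_{jk} = \alpha_k \xi_{kj} \qquad \text{for all } j, k. \]
The $\alpha_j$ are distinct, so $\xi_{jk} = 0$ for $j \ne k$.
Finally, $g$ multiplies $dw_j \otimes \partial/\partial z_j$ by $\zeta^{\pm 2} \ne 1$, so invariance gives $\xi_{jj} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
If $X$ were projective, its finite cover $Z$ would be too.
Two points in different fibres of $\pi$ would then lie on an irreducible curve, whose image in $A$ would contradict Lemma~\ref{no curves}.

For rigidity, by Lemmas~\ref{criterion} and~\ref{sing} it suffices to show that $\HH^1(Z, \sT_Z)^G = 0$.
The structure sheaf and the tangent sheaf of a projective space have no higher cohomology.
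Pushing forward $0 \to \sT_{Z/A} \to \sT_Z \to \pi^* \sT_A \to 0$, we therefore obtain $\HH^1(Z, \sT_Z) = \HH^1(A, \pi_* \sT_Z)$ and a $G$-equivariant exact sequence
\begin{equation} \label{atiyah}
0 \longrightarrow \sF \longrightarrow \pi_* \sT_Z \longrightarrow \sT_A \longrightarrow 0, \qquad \sF = \pi_* \sT_{Z/A} = \sEnd(\sE) / \sO_A \cdot \mathrm{id}.
\end{equation}
This is the Atiyah sequence of the projective bundle~\cite{Ati57}.
It yields an exact sequence
\[ \HH^1(A, \sF)^G \longrightarrow \HH^1(Z, \sT_Z)^G \longrightarrow \HH^1(A, \sT_A)^G \overset\delta\longrightarrow \HH^2(A, \sF). \]
We show that the first group vanishes and that $\delta$ is injective.

Write endomorphisms of $\sE$ as matrices with respect to its given splitting, and identify $\sF$ with the sheaf of matrices whose upper left entry is zero.
The remaining entries decompose $\sF$ equivariantly into line bundles.
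Each of them is either $\sO_A$ with its standard action, or has Chern class $3\eta_h$ with $h \in \{ \pm 1, \pm x, \pm (x - 1) \}$.
In the first case there are no invariants in $\HH^1$, because $g$ multiplies each $dw_j$ by $\zeta^{\pm 1}$.
In the second case $\HH^1$ vanishes by~\ref{bundles.van}.
Hence $\HH^1(A, \sF)^G = 0$.

To compute $\delta$, trivialize $\sL_1$ and $\sL_x$ on an open cover of $A$, with transition functions $t_{ab}$ and $t'_{ab}$.
Over each open set this makes $Z$ a product, and so splits~\eqref{atiyah}.
On an overlap, the two lifts of a vector field $\theta$ differ, up to sign, by
\[ \diag \big( 0, \dots, 0, \ \theta \ctr d\log t_{ab}, \ \theta \ctr d\log t'_{ab} \big). \]
The upper left entry is indeed zero, as $n \ge 6$.
The cocycles $d\log t_{ab}$ and $d\log t'_{ab}$ represent $c_1(\sL_1)$ and $c_1(\sL_x)$ in $\HH^1(A, \Omega^1_A)$, up to a universal non-zero factor.
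The last two diagonal components of $\delta(\xi)$ are thus non-zero constant multiples of $\xi \ctr \eta_1$ and $\xi \ctr \eta_x$.
By Lemma~\ref{matrix}, $\delta$ is injective.
\end{proof}

\section{$Y$ has an algebraic approximation}

Every torus with a finite group action can be approximated equivariantly, see the appendix of~\cite{CD17}.
In our case the family can simply be written down.

\begin{prp} \label{base}
There is an algebraic approximation of $Y = A/G$.
\end{prp}

\begin{proof}
View $u \in V$ as the column vector of its coefficients.
For a pair $s = (P, Q)$ of complex $2 \times 4$ matrices, define
\[ \Phi_s \colon V \to \C^4, \qquad u \mapsto (Pu, Q\bar u). \]
Let $S \subset \C^{16}$ be the open set where $\Phi_s$ is bijective.
The map $z$ of~\eqref{coordinates} is $\Phi_{s_0}$ for some $s_0 \in S$.
For fixed $u$, the vector $\Phi_s(u)$ is holomorphic in $s$.
So the tori $A_s = \C^4 / \Phi_s(\Lambda)$ form a smooth proper family $\sA \to S$ with $A_{s_0} = A$.
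Since $\Phi_s(\zeta u) = \diag(\zeta, \zeta, \bar\zeta, \bar\zeta) \, \Phi_s(u)$, the action of $G$ extends fibrewise to $\sA$.
By averaging, $G$-invariants form a direct summand and commute with base change.
Hence $\sA/G \to S$ is flat with fibres $A_s/G$, and it is a deformation of $Y$.

The points $s$ with coordinates in $\Q(\zeta)$ are dense in $S$.
For these, the lattice $\Phi_s(\Lambda)$ lies in $\Q(\zeta)^4$, so it is commensurable with $\Z[\zeta]^4$.
Then $A_s$ is isogenous to the fourth power of the elliptic curve $\C/\Z[\zeta]$.
Thus $A_s$ is projective, and so is $A_s/G$.
\end{proof}

\section{$X$ has no bimeromorphic contraction}

\begin{thm}[Contractions of $X$] \label{mmp}
The space $X$ has the following properties.
\begin{enumerate}
\item \label{mmp.bim} Every bimeromorphic morphism $\varphi \colon X \to X'$ with $X'$ normal is an isomorphism.
\item \label{mmp.mori} The map $p \colon X \to Y$ is a Mori fibration.
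\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\varphi$ is not an isomorphism.
As $X'$ is normal, $\varphi$ has a fibre of positive dimension.
By Theorem~\ref{chow} this fibre is the image of a projective space of finite type, that is, of a closed analytic subset of some $\bP^N$, so it contains a compact curve.
Hence $\psi = \varphi \circ q$ contracts an irreducible compact curve $C \subset Z$.
By Lemma~\ref{no curves}, $\pi(C)$ is a point $a$.
Identify $Z$ with $B \times \bP^{n-4}$ over a neighbourhood $B$ of $a$, and regard $C$ as a curve in $\bP^{n-4}$.

Choose an open neighbourhood $U \subset X'$ of the point $\psi(C)$ that embeds into some $\C^m$.
For all $(b, \gamma) \in B \times \mathrm{PGL}_{n-3}(\C)$ close to $(a, \mathrm{id})$, the compact curve $\{b\} \times \gamma(C)$ is mapped into $U$, and hence to a point.
These curves cover a non-empty open subset of $Z$.
This is impossible, because $\psi$ is a local isomorphism on a dense open set.
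We have proved~\ref{mmp.bim}.

The reduced fibres of $p$ are $\bP^{n-4}$ or $\bP^{n-4}/G$, so they are connected and of positive dimension.
By Lemma~\ref{sing} we have $q^* K_X = K_Z$.
Since $-K_Z$ is ample on the fibres of $\pi$, it follows that $-K_X$ is $p$-ample.
Finally, taking $G$-invariants in $\HH^2(Z, \R) = \pi^* \HH^2(A, \R) \oplus \R \, c_1(K_Z)$ gives
\[ \HH^2(X, \R) = p^* \HH^2(Y, \R) \oplus \R \, c_1(K_X). \]
So the relative Picard number is one, which proves~\ref{mmp.mori}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Given $n \ge 6$, take $X = Z/G$ from Construction~\ref{construction}.
Being a $\bP^{n-4}$-bundle over a four-dimensional torus, $Z$ is a uniruled compact K\"ahler manifold of dimension $n$.
Its finite quotient $X$ is therefore a uniruled compact K\"ahler space of the same dimension.
Lemmas~\ref{sing} and~\ref{pi1} give~\ref{main.sg}.

The first half of~\ref{main.cont} is~\ref{mmp.bim}.
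It excludes both divisorial and small contractions.
As $K_X$ is not nef by~\ref{mmp.mori}, the first step of any $K_X$-MMP is a Mori fibration.
Property~\ref{main.mori} follows from~\ref{mmp.mori} and Proposition~\ref{base}.
Lastly, by Theorem~\ref{rigid}, in any deformation of $X$ all fibres near the central one are isomorphic to the non-projective space $X$.
This gives~\ref{main.approx}. \qed

\end{document}
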